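\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathbb P}
\newcommand{\CH}{\C{\mathrm H}}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\eg}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\ri}{\mathrm i}
\newcommand{\JJ}{\mathrm J}
\newcommand{\impart}{\operatorname{Im}}
\newcommand{\herm}[2]{\langle #1,#2\rangle_\C}

\begin{document}

\title[A Short Proof of the Ivey--Ryan Construction]
{A Short Proof of the Ivey--Ryan Construction of Hopf Hypersurfaces in $\CH^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

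\begin{abstract}
Using a linear change of variables and a single derivative of an inner
product, we reprove the theorem of Ivey and Ryan that Hopf hypersurfaces
in $\CH^2$ of small Hopf principal curvature correspond to pairs of contact
curves in $S^3$. The proof needs no structure equations, curvature identities
or integrability conditions. We also locate the singular points of the
construction, and show that its regular points are dense except in one
configuration.
\end{abstract}

\maketitle

\section{Introduction}
This paper takes up two questions about the construction, due to Ivey and
Ryan \cite{IR}, of Hopf hypersurfaces in $\CH^2$ from pairs of contact curves:
\begin{itemize}
\item how simply the construction can be justified;
\item at which points it really produces a hypersurface.
\end{itemize}

\subsection{History of the first question}
Cecil and Ryan \cite{CR} showed in 1982 that a Hopf hypersurface of $\CP^n$
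whose focal map has constant rank is locally a tube over a complex submanifold.
Montiel \cite{Mo} did the same for $\CH^n$ in 1985, when the Hopf principal
curvature $\alpha$ satisfies $|\alpha|>2$. (See \S\ref{definitions} for
definitions and normalization.)

The range $|\alpha|<2$ in $\CH^2$ is the subject of \cite[Theorem 2]{IR}.
The proof there computes the structure equations of $U(2,1)$, uses a
consequence of the Codazzi equation to define two characteristic distributions,
and shows that these are integrable. Ivey \cite{Iv} extended the theorem to
$\CH^n$. He applies the Frobenius theorem to two Pfaffian systems on the unitary
frame bundle, identifies their leaf spaces with spheres, and then derives a
parametrization that he calls a d'Alembert formula. Cho, Kimura and Ortega
\cite{CKO} later gave a construction for all values of $\alpha$, using the
twistor spaces of an indefinite complex Grassmannian.

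We prove the theorem of Ivey and Ryan (Theorem \ref{main} below) from two
lemmas, each of which takes a few lines.

\subsection{History of the second question}
As stated in \cite{IR}, the theorem says that every pair of embedded contact
curves yields a hypersurface. This needs a proviso, since one pair yields only a
surface (Remark \ref{counter}). The proviso appears in \cite[\S2]{Iv} as an
independence condition. Ivey expects it to hold on a dense open set for generic
data, and makes it concrete for $n=2$ in \cite[\S4]{Iv}.

Theorem \ref{main} includes this necessary proviso. Proposition \ref{sing}
shows that it holds on a dense open set for every pair of curves, apart from
one exceptional configuration.

\subsection{Hypersurfaces in $\CH^2$: Notation and Definitions}\label{definitions}
Give $\C^3$ the Hermitian form
$$\herm{\bz}{\bw}=-z_0\overline w_0+z_1\overline w_1+z_2\overline w_2,$$
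and write $\langle\ ,\ \rangle$ for its real part. Then $\CH^2$ is the quotient
of $\HH=\{\bz:\herm{\bz}{\bz}=-1\}$ by the unit scalars, with projection $\pi$.
Its holomorphic sectional curvature is $-4$. The case of curvature $-4/r^2$
follows by a homothety, which divides principal curvatures by $r$.

We use the standard description of this quotient (see \cite[\S1]{NR}).
The tangent space at $\pi(\bz)$ is identified with the Hermitian complement
$\bz^\perp$, on which the metric is $\langle\ ,\ \rangle$ and the complex
structure $\JJ$ is multiplication by $\ri$. Every curve in $\CH^2$ has a
horizontal lift $\bz(t)$, that is, one with $\herm{\dot\bz}{\bz}=0$.
The covariant derivative $\nabla_t\xi$ of a field $\xi(t)\in\bz(t)^\perp$ along
such a lift is the component of $\dot\xi$ in $\bz^\perp$.

For a unit tangent vector $\xi$ we put $W=-\JJ\xi$. If $\xi$ is the unit normal
of a hypersurface $M$, then $W$ is tangent to $M$, and the shape operator
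$AX=-\nabla_X\xi$ is symmetric. We call $M$ a {\em Hopf hypersurface} with
{\em Hopf principal curvature} $\alpha$ if $AW=\alpha W$.

Each null line in $\C^3$ is spanned by exactly one vector $\hat a=(1,a_1,a_2)$,
and $a=(a_1,a_2)$ lies in the unit sphere $S^3\subset\C^2$. We identify the
space of null lines with $S^3$ in this way. The standard contact form on $S^3$ is
$$\vartheta=\impart(\overline a_1\,da_1+\overline a_2\,da_2)
=\impart\herm{d\hat a}{\hat a},$$
and $d\vartheta$ is nondegenerate on the planes $\ker\vartheta$.
A {\em contact curve} is a regular curve on which $\vartheta$ vanishes.
All maps are smooth.

\subsection{Our approach}
We work on the unit tangent bundle. The two Gauss maps of \cite{IR}, together
with one real function, are global coordinates there (Lemma \ref{coords}).
The two pullbacks of $\vartheta$ can be read off by differentiating an inner
product (Lemma \ref{forms}). Both halves of the theorem follow at once.

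Several ingredients come from earlier work. The Gauss maps are those of Ivey and
Ryan. Formula \eqref{key} is equivalent to one obtained from the structure
equations in \cite[\S3.3]{IR} and \cite[\S3]{Iv}. Formula \eqref{dalembert} is
essentially the d'Alembert formula of \cite[\S4]{Iv}, and our rank count is akin
to one in \cite[\S2]{Iv}. Orthonormal pairs modulo unit scalars are also used
in \cite{CKO}. The simplification comes from proving the two formulas first,
directly from the definitions. Once this is done, the characteristic systems,
their integrability and their leaf spaces are no longer needed.

\section{Setup and Statement of Results}
Fix $\alpha\in(-2,2)$ and write $\alpha=2\sin\phi$ with $|\phi|<\pi/2$. Put
$$\mu_\pm=\sin\phi\mp\ri\cos\phi.$$
These two unit complex numbers are conjugate and distinct.

\subsection{Gauss Maps}
Call a pair $(\bz,\xi)$ of vectors in $\C^3$ {\em orthonormal} if
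$$\herm{\bz}{\bz}=-1,\qquad \herm{\xi}{\xi}=1,\qquad \herm{\bz}{\xi}=0.$$
The unit tangent bundle $U$ of $\CH^2$ is the space of such pairs modulo unit
scalars, with projection $p[\bz,\xi]=\pi(\bz)$. The vectors
\begin{equation}\label{ndef}
\bn^\pm=\xi+\mu_\pm\bz
\end{equation}
are nonzero and null. The lines they span define the {\em Gauss maps}
$\gamma^\pm:U\to S^3$.

\subsection{Frames}\label{frames}
The theorem in \cite{IR} is phrased in terms of $G=U(2,1)$, so we recall that
language. For $u\in G$ with columns $\bz,\eg_2,\eg_3$, put $\eg_0=\ri\bz$,
$\eg_4=\ri\eg_3$, $\rho(u)=\pi(\bz)$ and
$$\bg^\pm=\eg_0-(\sin\phi\,\eg_3\pm\cos\phi\,\eg_4).$$
Let $\bg^\pm_\C(u)\in S^3$ be the line spanned by $\bg^\pm$. An {\em adapted lift}
of an oriented hypersurface $M$ is a map $f:M\to G$ such that $\rho\circ f$ is the
inclusion and $\eg_4\circ f$ represents the unit normal.

Define $q:G\to U$ by $q(u)=[\bz,\eg_4]$. This map is onto, because an orthonormal
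pair extends to an orthonormal basis. With $\xi=\eg_4$ we have
$\bg^\pm=\ri(\bz+\overline{\mu}_\pm\xi)=\ri\,\overline{\mu}_\pm\bn^\pm$, so
\begin{equation}\label{dictionary}
\bg^\pm_\C=\gamma^\pm\circ q,\qquad \rho=p\circ q.
\end{equation}

\subsection{Main Result}
\begin{theorem}[Ivey--Ryan]\label{main}\
\begin{enumerate}
\item Suppose that $M\subset\CH^2$ is an oriented Hopf hypersurface whose Hopf
principal curvature is $\alpha\in(-2,2)$. There are maps $\sigma^\pm:M\to S^3$
that agree with $\bg^\pm_\C\circ f$ for every adapted lift $f$. They have rank one
everywhere, and their images are contact curves: each point of $M$ has a
neighborhood that $\sigma^\pm$ maps onto an embedded contact curve.

\item Suppose that $\CC_1,\CC_2\subset S^3$ are embedded contact curves, and put
\begin{align*}
P&=(\bg^+_\C)^{-1}(\CC_1)\cap(\bg^-_\C)^{-1}(\CC_2)\subset G,\\
L&=(\gamma^+)^{-1}(\CC_1)\cap(\gamma^-)^{-1}(\CC_2)\subset U.
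\end{align*}
Then $L$ is a smooth three-manifold and $\rho(P)=p(L)$. On the open set where
$p|_L$ has rank three, it is an immersed Hopf hypersurface with Hopf principal
curvature $\alpha$. Moreover, whenever $\rho(P)$ is an embedded hypersurface,
all of it is Hopf, with Hopf principal curvature $\alpha$ for a suitable
unit normal.
\end{enumerate}
\end{theorem}

The description of the images in Assertion 1 is local on $M$, as it is in the
proof in \cite{IR}. We prove the theorem in \S\ref{mainproof}.

\begin{remark}\label{counter}
The rank condition in Assertion 2 cannot be dropped. Take $\alpha=0$, and let both
$\CC_1$ and $\CC_2$ be the contact curve $S^3\cap\R^2$. Here
$\bn^\pm=\xi\mp\ri\bz$ and $\herm{\bn^+}{\bn^-}=2$. At a point of $L$ we may
multiply $(\bz,\xi)$ by a unit scalar to make $\bn^+$ real. Then $\bn^-$ is real
too, since it is a multiple of a real vector and the product is $2$. Thus
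$\bz=\frac{\ri}{2}(\bn^+-\bn^-)$ spans a real line, and $\rho(P)$ lies in the
totally geodesic surface $\R\mathrm H^2$.
\end{remark}

\subsection{Singular Points}
Call a point of $L$ {\em regular} if $p|_L$ has rank three there. By a
{\em real circle} we mean the image of $S^3\cap\R^2$ under an element of $G$.
Let $a(s)$ and $b(t)$ be regular local parametrizations of $\CC_1$ and $\CC_2$.
Where $a(s)\ne b(t)$, put
$$h=\herm{\hat a(s)}{\hat b(t)},\qquad
K=(\log h)_{st}=\frac{h\,h_{st}-h_sh_t}{h^2}.$$

\begin{prop}\label{sing}\
\begin{enumerate}
\item A point of $L$ at which $\gamma^+=a(s)$ and $\gamma^-=b(t)$ is regular if
and only if $\impart\bigl(e^{\ri\phi}K(s,t)\bigr)\ne0$.
\item The regular points are dense in $L$, unless $\alpha=0$ and each of
$\CC_1,\CC_2$ contains an arc of the same real circle.
\end{enumerate}
\end{prop}

This proposition is a supplement and is not used in proving the theorem. Its
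first part is a form of the independence condition of \cite{Iv}. The two-form
$K\,ds\wedge dt$ also occurs in work of Matsumoto and O'Hara \cite{MO} on
Legendrian knots.

\section{Proofs}
\subsection{Coordinates on the Unit Tangent Bundle}
Let $n^\pm_0$ be the zeroth component of $\bn^\pm$, which never vanishes, and
define $\tau=\log|n^+_0|$ on $U$.

\begin{lemma}\label{coords}
The map $(\gamma^+,\gamma^-,\tau)$ is a diffeomorphism from $U$ onto
$$\{(a,b)\in S^3\times S^3: a\ne b\}\times\R.$$
\end{lemma}

\begin{proof}
Since $\mu_+\ne\mu_-$, the linear substitution \eqref{ndef} is invertible, so the
Gram matrices of $(\bz,\xi)$ and $(\bn^+,\bn^-)$ determine each other. Hence
$(\bz,\xi)$ is orthonormal exactly when $\bn^+$ and $\bn^-$ are null and
$\herm{\bn^+}{\bn^-}=k$, where
$$k=1-\mu_+^2=2e^{\ri\phi}\cos\phi\ne0.$$
For $a,b\in S^3$, the number
$h=\herm{\hat a}{\hat b}=a_1\overline b_1+a_2\overline b_2-1$ vanishes exactly when
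$a=b$. Use the unit scalar to make $n_0^+>0$. The points of $U$ are then given,
once each, by
\begin{equation}\label{dalembert}
\bn^+=e^{\tau}\hat a,\qquad
\bn^-=e^{-\tau}\,\overline{(k/h)}\;\hat b,\qquad
\bz=\frac{\bn^+-\bn^-}{\mu_+-\mu_-},
\end{equation}
and $\xi=\bn^+-\mu_+\bz$, with $a\ne b$ and $\tau\in\R$. These formulas define a
smooth inverse.
\end{proof}

\subsection{The Contact Forms}
\begin{lemma}\label{forms}
Along any curve in $U$, with base point $p(t)$ and unit vector $\xi(t)$,
\begin{equation}\label{key}
|n_0^\pm|^2\,\vartheta(\dot\gamma^\pm)
=-\langle\nabla_t\xi+\alpha\dot p,\,W\rangle
\mp2\cos\phi\,\langle\dot p,\xi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Represent the curve by $(\bz(t),\xi(t))$ with $\bz(t)$ horizontal. Because
$\bn^\pm=n_0^\pm\,\hat\gamma^\pm$ and $\hat\gamma^\pm$ is null, the left side of
\eqref{key} equals $\impart\herm{\dot\bn^\pm}{\bn^\pm}$. We have
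$\herm{\dot\bz}{\bz}=0$ and $\herm{\dot\xi}{\bz}=-\overline{\herm{\dot\bz}{\xi}}$,
so \eqref{ndef} gives
$$\impart\herm{\dot\bn^\pm}{\bn^\pm}
=\impart\herm{\dot\xi}{\xi}+2\impart\bigl(\mu_\pm\herm{\dot\bz}{\xi}\bigr).$$
Now $\herm{\bv}{\xi}=\langle\bv,\xi\rangle-\ri\langle\bv,W\rangle$ for every
vector $\bv$. So the first term on the right is $-\langle\nabla_t\xi,W\rangle$,
and the second is
$-2\sin\phi\,\langle\dot p,W\rangle\mp2\cos\phi\,\langle\dot p,\xi\rangle$.
\end{proof}

\subsection{Proof of Main Result}\label{mainproof}
For Assertion 1, regard the unit normal as a map $\nu:M\to U$, and put
$\sigma^\pm=\gamma^\pm\circ\nu$. Every adapted lift satisfies $q\circ f=\nu$, so
$\sigma^\pm=\bg^\pm_\C\circ f$ by \eqref{dictionary}.

For a curve in $M$ with velocity $X$, the right side of \eqref{key} is
\begin{equation}\label{hopf}
\langle AX-\alpha X,\,W\rangle=\langle X,\,AW-\alpha W\rangle,
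\end{equation}
which is zero. Thus $\sigma^\pm$ pulls back $\vartheta$, and hence also
$d\vartheta$, to zero. As $d\vartheta$ is nondegenerate on the contact planes,
$\sigma^\pm$ has rank at most one. But $\nu$ is an immersion, so
$(\sigma^+,\sigma^-,\tau\circ\nu)$ has rank three by Lemma \ref{coords}.
Each of its three components must therefore have rank exactly one. The constant
rank theorem now gives Assertion 1.

For Assertion 2, Lemma \ref{coords} identifies $L$ with the three-manifold
$$\{(a,b)\in\CC_1\times\CC_2:a\ne b\}\times\R.$$
By \eqref{dictionary} we have $P=q^{-1}(L)$, and so $\rho(P)=p(L)$. Along a curve
in $L$, the left side of \eqref{key} vanishes for both signs. Subtracting and
adding the two equations gives
\begin{equation}\label{two}
\langle\dot p,\xi\rangle=0,\qquad
\langle\nabla_t\xi+\alpha\dot p,\,W\rangle=0.
\end{equation}
Near a point where $p|_L$ has rank three, it parametrizes a hypersurface. The
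first equation says that $\xi$ is its unit normal. The second says that
\eqref{hopf} vanishes for every tangent vector $X$, that is, $AW=\alpha W$.

Finally, suppose that $p(L)$ is an embedded hypersurface. By Sard's theorem, the
images of points of rank three are dense in it. For any local unit normal we
therefore have $AW=\pm\alpha W$ on a dense set. By continuity this holds
everywhere, with a locally constant sign, and reversing the normal reverses the
sign. \qed

\begin{remark}
The two assertions are locally inverse to each other. In Assertion 1, the immersion
$\nu$ maps a small open set of $M$ into the three-manifold $L$ determined by its two
image curves, and hence onto an open subset of $L$. So every Hopf hypersurface
with $|\alpha|<2$ is locally parametrized by \eqref{dalembert}.
\end{remark}

\subsection{Singular Points}
\begin{proof}[Proof of Proposition \ref{sing}]
Use $(s,t,\tau)$ as coordinates on $L$, through \eqref{dalembert}. Let $Q$ be
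orthogonal projection onto the complex line
$\{\bz,\xi\}^\perp=\{\hat a,\hat b\}^\perp$. By \eqref{two}, the partial derivatives
of $p$ lie in the sum of $\R W$ and this line. Also
$$\bz_\tau=\frac{\bn^++\bn^-}{\mu_+-\mu_-}
=\frac{\ri(\xi+\sin\phi\,\bz)}{\cos\phi},
\qquad\text{so}\qquad p_\tau=-\frac{W}{\cos\phi}.$$
Thus a point is regular exactly when $Q\bz_s$ and $Q\bz_t$ are independent over
$\R$. Since $Q\bn^+_t=Q\bn^-_s=0$, this means that
$\herm{Q\bn^+_s}{Q\bn^-_t}$ is not real. The contact condition gives
$\herm{\hat a'}{\hat a}=0$, so $Q\hat a'=\hat a'-(h_s/h)\hat a$. Hence
$$\herm{Q\bn^+_s}{Q\bn^-_t}=\frac kh\,\herm{Q\hat a'}{\hat b'}
=kK=2\cos\phi\;e^{\ri\phi}K,$$
which proves the first part.

For the second part, the contact condition lets us write
$$a'=x(s)\,(-\overline a_2,\overline a_1),\qquad
b'=y(t)\,(-\overline b_2,\overline b_1),$$
where the complex functions $x$ and $y$ never vanish. Put $\delta=a_1b_2-a_2b_1$.
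Then
$$h_s=x\overline\delta,\quad h_t=-\overline y\delta,\quad
h_{st}=x\overline y\,(\overline h+1),\quad |\delta|^2=1-|h+1|^2,$$
and so
\begin{equation}\label{Kformula}
K=-x\,\overline y\;\overline h/h^2\ne0.
\end{equation}
Taking arguments gives $(\arg K)_{st}=-3(\arg h)_{st}=-3\impart K$.

If the regular points are not dense, then $e^{\ri\phi}K$ is real on some open
rectangle in the $(s,t)$-plane. There $\arg K$ is constant, so $K$ is real.
Since $K\ne0$, this forces $\phi=0$, that is, $\alpha=0$.

On the same rectangle $(\arg h)_{st}=0$. We can therefore multiply $\hat a(s)$ and
$\hat b(t)$ by unit scalar functions of $s$ and $t$, respectively, to obtain lifts
$\bv(s)$ and $\bw(t)$ with $\herm{\bv(s)}{\bw(t)}$ real. Their real spans $E_1$
and $E_2$ are orthogonal for the symplectic form
$\Omega=\impart\langle\ ,\ \rangle_\C$ on $\C^3\cong\R^6$. The relations
\begin{equation}\label{jets}
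\herm{\bv}{\bv}=\herm{\bv'}{\bv}=0,\qquad
\herm{\bv''}{\bv}=-\herm{\bv'}{\bv'}=-|a'|^2
\end{equation}
show that $\bv,\bv',\bv''$ are independent over $\C$, and the same holds for
$\bw,\bw',\bw''$. Hence $E_1$ and $E_2$ both have dimension three, and $E_2$ is the
$\Omega$-complement of $E_1$.

For each $s$, the vectors $\bv,\bv',\bv''$ form a basis of $E_1$, so \eqref{jets}
shows that $\bv(s)\in E_2$. Thus $E_1=E_2$. The Hermitian form is real on this
space, which spans $\C^3$ over $\C$. An orthonormal basis of it therefore gives
$u\in G$ with $E_1=E_2=u\R^3$, and both arcs lie on one real circle.
\end{proof}

\begin{remark}
A contact curve may pass through a given point in any direction of the contact
plane, so the argument of $x$ in \eqref{Kformula} can be prescribed at that point.
Both regular and singular points therefore occur for every $\alpha\in(-2,2)$.
In particular, Hopf hypersurfaces exist for each such $\alpha$.
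\end{remark}

\section{Afterword}
Lemmas \ref{coords} and \ref{forms} hold in $\CH^n$, with $S^{2n-1}$ in place of
$S^3$ and with the same proofs. In \S\ref{mainproof} only the dimension count
changes. A map into $S^{2n-1}$ that annihilates $\vartheta$ has rank at most $n-1$,
while $(\sigma^+,\sigma^-,\tau\circ\nu)$ has rank $2n-1$. So both Gauss maps have
rank exactly $n-1$, and their local images are Legendrian. Conversely, two
Legendrian submanifolds give a manifold $L$ of dimension $2n-1$ on which
\eqref{two} holds. The same argument therefore also proves Ivey's extension
\cite{Iv} of the theorem to all dimensions.

The hypothesis $|\alpha|<2$ enters through $\cos\phi\ne0$, which makes
\eqref{ndef} invertible and the two equations \eqref{key} independent. When
$|\alpha|=2$ the two Gauss maps coincide. That case lies outside
Theorem \ref{main}, and is treated in \cite[\S3.4]{IR} and \cite{CKO}.

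\begin{thebibliography}{9}

\bibitem{CR} T.~E. Cecil and P.~J. Ryan,
{\em Focal sets and real hypersurfaces in complex projective space},
Trans. Amer. Math. Soc. {\bf 269} (1982), 481--499.

\bibitem{CKO} J.~T. Cho, M. Kimura and M. Ortega,
{\em A twistor construction of Hopf real hypersurfaces in complex hyperbolic space},
J. Math. Soc. Japan {\bf 75} (2023), 1025--1053; arXiv:2206.12334.

\bibitem{Iv} T.~A. Ivey,
{\em A d'Alembert formula for Hopf hypersurfaces},
Results Math. {\bf 60} (2011), 293--309; arXiv:0912.0649.
References are to the arXiv version.

\bibitem{IR} T.~A. Ivey and P.~J. Ryan,
{\em Hopf hypersurfaces of small Hopf principal curvature in $\CH^2$},
Geom. Dedicata {\bf 141} (2009), 147--161; arXiv:0812.4535.
References are to the arXiv version.

\bibitem{MO} Y. Matsumoto and J. O'Hara,
{\em CR-invariant energy of Legendrian knots in the Heisenberg group},
arXiv:2604.25713.

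\bibitem{Mo} S. Montiel,
{\em Real hypersurfaces of a complex hyperbolic space},
J. Math. Soc. Japan {\bf 37} (1985), 515--535.

\bibitem{NR} R. Niebergall and P.~J. Ryan,
{\em Real hypersurfaces in complex space forms},
in Tight and Taut Submanifolds, MSRI Publications {\bf 32} (1997), 233--305.

\end{thebibliography}

\end{document}
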